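\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Li}{\mathcal{L}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A note on the contact orders of rational inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational inner function, stable polynomial, contact order, hyperbolic curve.}
\subjclass[2020]{32A08, 32A40, 14P25, 35L45}

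\begin{document}

\begin{abstract}
The contact orders of the boundary singularities of a rational inner function of bidegree $(n,m)$ on the bidisk are even, and their sum is at most $2nm$. We prove that there are no other restrictions. In particular, the largest contact order in bidegree $(n,m)$ is exactly $2nm$, which gives the optimal Hardy space exponent for the derivatives. The functions are obtained from positive differentials on hyperbolic curves, and we construct such differentials by smoothing line arrangements. In the appendix, the same construction determines all decay types of linear dissipative hyperbolic systems of a given size with complex coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A rational function on the bidisk $\D^2$ is called \emph{inner} if it is holomorphic and has modulus one almost everywhere on the torus $\T^2$. Unlike finite Blaschke products, such functions can be singular on the boundary. In 1977, Goodman showed that boundary singularities of rational functions matter for the stability of two-dimensional filters \cite{Goo}. For inner functions, these singularities were later studied by Agler, McCarthy, and Young \cite{AMY}, by Knese \cite{Kne15}, and by Bickel, Pascoe, and Sola \cite{BPS18,BPS20}. The last three authors attached to each singularity a positive even integer, its \emph{contact order}, which measures how fast the zero set of the function approaches the torus. They proved that the contact orders determine the Hardy spaces containing the partial derivatives. By B\'ezout's theorem, the contact orders of a function of bidegree $(n,m)$ add up to at most $2nm$.

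Less is known about existence. Singularities of arbitrarily large contact order occur if the degree is allowed to grow; see the constructions in \cite{Pas,BPS20,BKPS}. In bidegree $(n,1)$, the question reduces to the Fej\'er--Riesz theorem, and the bound $2n$ is attained; see \cite{AMY,Sol} for explicit functions of this kind. Knese studied the denominators for which all $2nm$ B\'ezout intersections lie on the torus, and called them saturated \cite{Kne19}. To the best of our knowledge, the largest contact order in a general bidegree has not been determined.

In this paper we determine it. More generally, we find all the lists of contact orders that occur in each bidegree.

\subsection{The main results}

Let $n,m\geqslant 1$ be integers. The definition of the contact order is recalled in \S\ref{sec:rif}.

\begin{theorem}\label{thm:main}
Let $K_1,\dotsc,K_r$ be positive integers. There exists a rational inner function of bidegree $(n,m)$ with exactly $r$ singularities on $\T^2$, of contact orders $K_1,\dotsc,K_r$, if and only if all $K_l$ are even and
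$$K_1+\dots+K_r\leqslant 2nm.$$
In particular, there is a function of bidegree $(n,m)$ with a singularity of contact order $2nm$.
\end{theorem}

For the functions we construct, $K_l$ is also the intersection multiplicity of the numerator and the denominator at the $l$-th singularity. Thus, every bidegree admits a saturated polynomial with a single zero on the torus. Theorem~\ref{thm:main} also gives the optimal integrability of the derivatives.

\begin{theorem}\label{thm:hardy}
Let $1\leqslant\mathfrak p<\infty$. The first partial derivatives of all rational inner functions of bidegree $(n,m)$ belong to $H^{\mathfrak p}(\D^2)$ if and only if $\mathfrak p<1+\frac{1}{2nm}$.
\end{theorem}

Both theorems follow from a statement about real curves, which holds in the projective plane as well. A \emph{positive differential} on a hyperbolic curve is a real meromorphic differential that has double poles at infinity, has no other poles, and is non-negative along the real locus; see \S\ref{sec:hyp}.

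\begin{theorem}\label{thm:diff}
Consider either curves of bidegree $(n,m)$ in $\PP^1\times\PP^1$, and set $\nu:=nm$, or curves of degree $N\geqslant 2$ in $\PP^2$, and set $\nu:=\binom N2$. Let $K_1,\dotsc,K_r$ be positive even integers whose sum is at most $2\nu$. Then there is a hyperbolic curve carrying a positive differential with exactly $r$ real zeros, of orders $K_1,\dotsc,K_r$.
\end{theorem}

\subsection{Discussion}

The level curves of a function of bidegree $(n,m)$ have arithmetic genus $g=(n-1)(m-1)$. If $g=0$, then the zeros of a positive differential can be prescribed freely, which explains why bidegree $(n,1)$ is elementary. If $g>0$, then the zeros must satisfy the $g$ conditions of Abel's theorem. When there is only one zero, we cannot expect to meet these conditions by moving it, and so we deform the curve itself. The difficulty is to keep the curve hyperbolic and the differential positive on all the ovals.

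All singularities constructed here are smooth points of the zero set of the denominator. Singularities with several branches have finer invariants, which are described in \cite{BKPS}. Theorem~\ref{thm:main} bounds their contact orders too, but we do not determine which values of the finer invariants occur in a given bidegree.

In the appendix, we apply the planar case of Theorem~\ref{thm:diff} to systems $u_t+Mu_x+Lu=0$. Ueda, Duan, and Kawashima measure the decay of such a system by a pair of integers $(p,q)$, and construct models in which $q$ grows linearly with the size $N$ of the system \cite{UDK12,UDK17}. We show that for complex coefficients, the exact range is $0\leqslant p\leqslant q\leqslant\binom N2$.

\subsection{The idea of the proofs}

We start with an arrangement of real lines and put a non-negative differential on each line. All the prescribed zeros lie on the last line, and the orders at the nodes are chosen so that the differentials match to leading order across the necks of a smoothing. Such collections are the twisted differentials of \cite{BCGGM,FP}, and the gluing along necks is borrowed from that theory. In our case the smoothing has to stay in the linear system and has to be hyperbolic. We show that the obstruction to gluing is a vector of periods, which can be cancelled by adjusting the sizes of the necks. The adjustment multiplies each smoothing parameter by a positive number, and therefore preserves hyperbolicity.

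\section{Preliminaries, notation, and conventions}

\subsection{Rational inner functions}\label{sec:rif}

Using the Cayley transform, we replace $\D$ by the upper half-plane $\HH$, and $\T^2$ by $\R\PP^1\times\R\PP^1$. A polynomial $p(x,y)$ is \emph{stable} if it has no zeros in $\HH^2$. Denote by $\bar p$ the polynomial with the conjugate coefficients. By \cite[Theorem~5.2.5]{Rud}, the rational inner functions are the quotients $\phi=\bar p/p$, where $p$ is stable and coprime to $\bar p$. The \emph{bidegree} of $\phi$ is the bidegree $(n,m)$ of $p$. The \emph{singularities} of $\phi$ are the zeros in $\R\PP^1\times\R\PP^1$ of $p$, regarded as a section of $\OO(n,m)$. There are finitely many of them.

Let $(x_0,y_0)$ be a singularity. After real M\"obius transformations, we may assume that it is finite. Its \emph{contact order} is the exponent $K$ for which
$$\min_j|\im y_j(x)|\asymp|x-x_0|^K\qquad\text{as }x\to x_0\text{ in }\R,$$
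where $y_j(x)$ runs over the roots of $p(x,\cdot)$ near $y_0$. We use the following results of \cite{BPS18,BPS20}. The contact order is a positive even integer, and it does not change when the variables are interchanged. Furthermore, if $K$ is the largest contact order of $\phi$, with $K=0$ in the absence of singularities, then for $1\leqslant\mathfrak p<\infty$,
\begin{equation}\label{eq:bps}
\text{the first partial derivatives of $\phi$ on $\D^2$ belong to $H^{\mathfrak p}(\D^2)$}\iff K(\mathfrak p-1)<1.
\end{equation}

The next lemma is known \cite{Kne15,BPS20}. We include its short proof.

\begin{lem}\label{lem:bound}
The contact orders of a function of bidegree $(n,m)$ add up to at most $2nm$.
\end{lem}

\begin{proof}
We may assume that all singularities are finite. Then $p=a(x)\prod_{j=1}^m(y-y_j(x))$, where $a$ has no real zeros. The resultant of $p$ and $\bar p$ with respect to $y$ is a non-zero polynomial in $x$ of degree at most $2nm$. For real $x$, it is equal to $|a(x)|^{2m}\prod_{j,k}\big(y_j(x)-\overline{y_k(x)}\big)$. All factors are locally bounded. The factors with $j=k$ show that the order of the resultant at $x_0\in\R$ is at least the sum of the contact orders of the singularities lying over $x_0$.
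\end{proof}

\begin{lem}\label{lem:local}
Let $A,B$ be real polynomials, and $P=(x_0,y_0)\in\R^2$ a point with $A(P)=0$ and $\partial_yA(P)\ne0$. Assume that the restriction of $B$ to the curve $A=0$ has a zero of finite order $K\geqslant1$ at $P$. Then, for real $x$ near $x_0$, the polynomial $A+iB$ has a single root $y(x)$ near $y_0$, and $|\im y(x)|\asymp|x-x_0|^K$.
\end{lem}

\begin{proof}
Near $P$, write $A=(y-h(x))U$ and $B=\beta A+b(x)$. Here $h,U,\beta,b$ are convergent power series with real coefficients, $U(P)\ne0$, and $b$ has order $K$ at $x_0$. Then $A+iB=(1+i\beta)A+ib$ has a non-zero $y$-derivative at $P$, so there is a single root. It satisfies $y(x)-h(x)=-ib(x)/\big((1+i\beta)U\big)$. Hence, for real $x\to x_0$,
$$\im y(x)=-b(x)\left(\frac{1}{(1+\beta(P)^2)\,U(P)}+o(1)\right).$$
The assertion follows.
\end{proof}

To verify stability, we use a standard argument of G\aa rding \cite{Gar}.

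\begin{lem}\label{lem:garding}
Let $p$ be a polynomial of bidegree $(n,m)$ in which $x^ny^m$ has coefficient $1$. If $p$ has no zeros with $\im x=\im y>0$, then $p$ is stable.
\end{lem}

\begin{proof}
Fix $(x_0,y_0)$ with $\im x_0=\im y_0>0$. For $\alpha,\beta>0$, the polynomial $\tau\mapsto p(x_0+\alpha\tau,y_0+\beta\tau)$ has degree exactly $n+m$, and has no real roots. Thus, the number of its roots in $\HH$ does not depend on $(\alpha,\beta)$. For $\alpha=\beta$, this number is zero. It remains to note that every point of $\HH^2$ has the form $(x_0+i\alpha,y_0+i\beta)$.
\end{proof}

\subsection{Hyperbolic curves}\label{sec:hyp}

Let $(z,w)$ be coordinates on $\C^2$. We treat two polarized compactifications $(X,\Li)$ of $\C^2$ at the same time:
\begin{itemize}
\item[(I)] $X=\PP^1\times\PP^1$ with coordinates $x=w+z$ and $y=w-z$, $\Li=\OO(n,m)$, $N=n+m$, $\nu=nm$;
\item[(II)] $X=\PP^2$, $\Li=\OO(N)$ with $N\geqslant2$, $\nu=\binom N2$.
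\end{itemize}
Set $\partial X:=X\setminus\C^2$. In both cases, a smooth curve in $|\Li|$ is connected and has genus $g=\nu-N+1$.

Let $C\in|\Li|$ be a smooth curve defined by a real polynomial $A(z,w)$ that is monic of degree $N$ in $w$. Assume that $C$ meets $\partial X$ transversely at $N$ real points. Then the poles of $z$ on $C$ are these $N$ points, and they are simple. Denote the real locus of $C$ by $\R C$.

\begin{defn}
A curve $C$ as above is \emph{hyperbolic} if $z\colon\R C\to\R\PP^1$ is unramified. A \emph{positive differential} on it is a real meromorphic differential $\xi$ that is holomorphic on $C\cap\C^2$, has poles of order exactly two at the points of $C\cap\partial X$, and satisfies $\xi/dz\geqslant0$ on $\R C$.
\end{defn}

For a hyperbolic curve, the covering $\R C\to\R\PP^1$ has degree $N$, as one sees over $z=\infty$. Therefore, $A(z,\cdot)$ has $N$ distinct real roots for every $z\in\R$. A positive differential has $2g-2+2N=2\nu$ zeros, and its real zeros have even orders.

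\subsection{Conventions}

For a function $f$ on a set invariant under complex conjugation, we set $f^*(P):=\overline{f(\bar P)}$. We call $f$ \emph{real} if $f^*=f$, and similarly for differentials. The notation $a\asymp b$ means that $cb\leqslant a\leqslant c^{-1}b$ for some constant $c>0$.

\section{The case of bidegree $(2,2)$}

In the first case of positive genus, an extremal function can be written down explicitly.

\begin{prop}
Set $A:=x+y-xy(x+2y)$ and $B:=x^2y^2-(x+y)(2x+y)$. Then $(A-iB)/(A+iB)$ is a rational inner function of bidegree $(2,2)$ with contact order $8$ at the origin.
\end{prop}

\begin{proof}
Expanding both sides, one checks that
\begin{equation}\label{eq:ex}
B=-(2x+y)A-2xy(x+y)^2.
\end{equation}
Consider the symmetric matrix
$$x\begin{pmatrix}2&\sqrt2\\ \sqrt2&1\end{pmatrix}+y\begin{pmatrix}1&\sqrt2\\ \sqrt2&2\end{pmatrix}+\begin{pmatrix}i&0\\0&-\frac1x-\frac1y\end{pmatrix}.$$
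Its lower right entry is $-A/(xy)$, so by \eqref{eq:ex} its determinant is $-i(A+iB)/(xy)$. On $\HH^2$, its imaginary part is positive definite, and hence it is invertible. Thus, $A+iB$ is stable. By \eqref{eq:ex}, the origin is the only common zero of $A$ and $B$ in $\C^2$, so $A\pm iB$ are coprime. Along the curve $A=0$, we have $x+y=x^3+O(x^4)$ near the origin, and therefore $B=2x^8+O(x^9)$. Now apply Lemma~\ref{lem:local}.
\end{proof}

\section{Positive differentials}

We now pass from differentials to inner functions. The sign condition used below is the usual criterion for interlacing, cf.\ \cite{KPV}. The use of a prescribed level curve to build an inner function appears in \cite{BPS20}.

\begin{prop}\label{prop:dict}
In case {\rm(I)}, let $\xi$ be a positive differential on a hyperbolic curve $C$. Then there is a rational inner function of bidegree $(n,m)$ whose singularities are the real zeros of $\xi$, and whose contact orders are the orders of these zeros.
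\end{prop}

\begin{proof}
The form $dz\wedge dw$ has divisor $-2\partial X$. By adjunction, the map $B\mapsto B\,dz/\partial_wA$ identifies $\Li|_C$ with $K_C(2\partial X)$. Since $H^1(X,\OO_X)=0$, every section of $\Li|_C$ extends to $X$. Hence,
$$\xi=\frac{B\,dz}{\partial_wA}$$
for some polynomial $B$ of bidegree at most $(n,m)$. As $\xi$ is real, we may take $B$ to be real. After subtracting a real multiple of $A$, we may also assume that $B$ does not contain $x^ny^m$, so that $\deg_wB<N$. The divisor cut out on $C$ by the section $B$ is the divisor of zeros of $\xi$. It is disjoint from $\partial X$, because the poles of $\xi$ have order exactly two.

For real $z$, let $P_j=(z,w_j)$, $1\leqslant j\leqslant N$, be the points of $C$ over $z$. Then
$$\frac{B(z,w)}{A(z,w)}=\sum_{j=1}^N\frac{(\xi/dz)(P_j)}{w-w_j}.$$
The $w_j$ are real and the numerators are non-negative. Thus, for $w\in\HH$, we have $A\ne0$ and $\im(B/A)\leqslant0$, and in particular $B/A\ne i$. By Lemma~\ref{lem:garding}, both $A$ and $p:=A+iB$ are stable. The polynomial $p$ has bidegree $(n,m)$, and the common zeros of $p$ and $\bar p$ in $X$ are the zeros of $\xi$. So $\bar p/p$ is an inner function of bidegree $(n,m)$ with the asserted singularities.

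Let $P=(x_0,y_0)$ be one of them. By Lemma~\ref{lem:local}, it remains to show that $\partial_yA(P)\ne0$. Suppose that this derivative vanishes. Since $C$ is smooth and irreducible, and is not a line $x=x_0$, it is given near $P$ by $x-x_0=c(y-y_0)^k+\dotsb$ with $c\ne0$ and $k\geqslant2$. Such a branch meets $\HH^2$, which contradicts the stability of $A$.
\end{proof}

\section{Deformation of line arrangements}\label{sec:def}

In this section, $(X,\Li)$ is as in (I) or (II), and $K_1,\dotsc,K_r$ are as in Theorem~\ref{thm:diff}.

\subsection{The arrangement and its differentials}

Choose distinct real lines
$$L_v=\{\ell_v=0\}\subset X,\qquad \ell_v=w-c_vz-h_v,\qquad v=1,\dotsc,N.$$
In case (I), take $n$ of the slopes $c_v$ equal to $-1$ and $m$ of them equal to $1$, with $c_{N-1}\ne c_N$. In case (II), take distinct slopes, with no three lines concurrent. The union $C_0\in|\Li|$ of the lines has $\nu$ nodes, all of them in $\R^2$, and each line other than $L_N$ meets a line of larger index. We identify a node with the pair $e=(v,v')$, $v<v'$, of the indices of the lines through it. Let $E$ be the set of nodes, and $z_e$ the $z$-coordinate of $e$.

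\begin{lem}\label{lem:flow}
There are integers $k_{v,e}$, indexed by the pairs with $v\in e$, such that
\begin{enumerate}
\item $k_{v,e}\geqslant0$ and $k_{v',e}=-k_{v,e}-1$ for each $e=(v,v')$;
\item $\sum_{e\ni v}k_{v,e}=0$ for $v<N$, and $\sum_{e\ni N}k_{N,e}=-\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed by induction on $v<N$. At the nodes that $L_v$ shares with lines of smaller index, the numbers $k_{v,e}$ are already determined by (1), and they are negative. Assign the opposite of their sum to one node that $L_v$ shares with a line of larger index, and assign zero to the remaining nodes of $L_v$. By (1), the sum of all the numbers is $-\nu$, which gives the equality for $v=N$.
\end{proof}

Pick distinct real numbers $a_1,\dotsc,a_r$, different from all $z_e$, and consider the polynomial
$$Q(z):=(z^2+1)^{\nu-(K_1+\dots+K_r)/2}\prod_{l=1}^r(z-a_l)^{K_l}$$
of degree $2\nu$. Set
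$$F_v(z):=\prod_{e\ni v}(z-z_e)^{2k_{v,e}}\quad\text{for }v<N,\qquad F_N(z):=Q(z)\prod_{e\ni N}(z-z_e)^{2k_{N,e}}.$$
These functions are non-negative on $\R$, and $F_v(\infty)=1$ by Lemma~\ref{lem:flow}. For $v\in e$, write
$$F_v(z)=\gamma_{v,e}\,(z-z_e)^{2k_{v,e}}\,G_{v,e}(z),\qquad\text{where }\gamma_{v,e}>0\text{ and }G_{v,e}(z_e)=1.$$

\subsection{The smoothing}

For small $\rho\in\R^E$, consider the curve in $|\Li|$ defined by
$$A_\rho:=\prod_{v}\ell_v-\sum_{e\in E}\rho_e\prod_{v\notin e}\ell_v.$$
This polynomial is real, and is monic of degree $N$ in $w$. Near a node $e=(v,v')$, the functions $U:=\ell_{v'}/(c_v-c_{v'})$ and $U':=\ell_v/(c_{v'}-c_v)$ are local coordinates, and
\begin{equation}\label{eq:z}
z-z_e=U+U'.
\end{equation}
Divide $A_\rho$ by the unit $-(c_v-c_{v'})^2\prod_{j\notin e}\ell_j$. The quotient is equal to $UU'$ for $\rho=0$, and its value at the node is $\rho_e/(c_v-c_{v'})^2$. By the Morse lemma with parameters, it can be written as $u_{v,e}u_{v',e}+t_e(\rho)$. Here $u_{v,e},u_{v',e}$ are real holomorphic coordinates that depend analytically on $\rho$ and are equal to $U,U'$ for $\rho=0$, and
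$$t_e(\rho)=\frac{\rho_e}{(c_v-c_{v'})^2}+O(|\rho|^2).$$
Thus, $t=(t_e)_{e\in E}$ is a system of analytic coordinates near $0\in\R^E$. We denote the corresponding curve by $C_t$. Near the node $e$, it is given by
\begin{equation}\label{eq:neck}
u_{v,e}\,u_{v',e}=-t_e.
\end{equation}
Notice that for $t=0$ and either index $v\in e$, the function $u_{v,e}$ restricts to $z-z_e$ on $L_v$.

Fix $\varepsilon>0$ so small that the closed bidisks $|u_{v,e}|,|u_{v',e}|\leqslant3\varepsilon$ are defined and disjoint, and $|G_{v,e}(z)-1|<\frac12$ for $|z-z_e|\leqslant3\varepsilon$. From now on, $t$ is small compared to $\varepsilon$. We cover $C_t$ by the \emph{necks}
$$Z_e:=C_t\cap\{|u_{v,e}|,|u_{v',e}|<2\varepsilon\}$$
and by the complement in $C_t$ of the closed bidisks of radius $\varepsilon/2$. This complement has $N$ components $Y_v$, where $Y_v$ is a small perturbation of $L_v$ with disks around the nodes removed. The function $z$ maps $Y_v$ biholomorphically onto a domain in $\PP^1$. This domain contains $\infty$ and omits the points $z_e$, $e\ni v$. For $v=N$, it contains all the roots of $Q$.

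The only non-empty intersections in the cover are the annuli $Y_v\cap Z_e$ for $v\in e$, given by $\varepsilon/2<|u_{v,e}|<2\varepsilon$. Let $\sigma_{v,e}$ be the circle $|u_{v,e}|=\varepsilon$ in this annulus, oriented counterclockwise in the coordinate $u_{v,e}$. All sets of the cover are invariant under complex conjugation.

\begin{lem}\label{lem:hyp}
If all $t_e$ are positive and small, then $C_t$ is hyperbolic.
\end{lem}

\begin{proof}
The curve is smooth by \eqref{eq:neck}. It meets $\partial X$ transversely at $N$ real points, since so does $C_0$. The function $z$ is unramified on each $Y_v$. By \eqref{eq:z}, the partial derivatives of $z$ with respect to $u_{v,e}$ and $u_{v',e}$ are close to $1$ on the bidisk around $e=(v,v')$. Along the real locus of $Z_e$, we have $du_{v',e}/du_{v,e}=t_e/u_{v,e}^2>0$. Hence $dz/du_{v,e}>0$ there.
\end{proof}

\subsection{The periods}

On each annulus $Y_v\cap Z_e$, set
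\begin{equation}\label{eq:psi}
\psi_{v,e}:=\log\frac{F_v(z)\,dz}{\gamma_{v,e}\,u_{v,e}^{2k_{v,e}}\,du_{v,e}}.
\end{equation}
For $t=0$, the fraction is equal to $G_{v,e}$. So for all small $t$ we can use the principal branch of the logarithm. Then $\psi_{v,e}$ is a real holomorphic function of $u_{v,e}$ that depends analytically on $t$.

Let $B_1,\dotsc,B_g$ be a real basis of $H^0(X,K_X\otimes\Li)$. This is the space of polynomials of bidegree at most $(n-2,m-2)$ in case (I), and of degree at most $N-3$ in case (II). Set $\omega_j:=B_j\,dz/\partial_wA_\rho$. If $C_t$ is smooth, then $\omega_1,\dotsc,\omega_g$ is a basis of its holomorphic differentials. On the annuli, these forms depend analytically on $t$ in a full neighborhood of $t=0$, since $\partial_wA_0$ does not vanish on $C_0\cap\C^2$ away from the nodes.

\begin{lem}\label{lem:periods}
There are real analytic functions $\theta_e(t)$, $e\in E$, defined near $0\in\R^E$ and taking real values, such that
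\begin{equation}\label{eq:periods}
\sum_{e=(v,v')}\left(\oint_{\sigma_{v,e}}\psi_{v,e}\,\omega_j+\oint_{\sigma_{v',e}}\big(\psi_{v',e}+\theta_e(t)\big)\,\omega_j\right)=0,\qquad j=1,\dotsc,g.
\end{equation}
\end{lem}

\begin{proof}
After division by $2\pi i$, the equations \eqref{eq:periods} form a linear system in the unknowns $\theta_e$, whose coefficients are analytic in $t$. The coefficients are real, since the integrands are real and complex conjugation reverses the orientations of the circles. So it suffices to show that the matrix of the system has rank $g$ at $t=0$. Indeed, we can then choose an invertible $g\times g$ submatrix, set the other unknowns to zero, and apply Cramer's rule.

For $t=0$, the restrictions of $\omega_j$ to the lines have at most simple poles, located at the nodes, with opposite residues on the two branches. The entries of the matrix are these residues. Suppose that a linear combination $B\,dz/\partial_wA_0$ of the $\omega_j$ has zero residues. Then it is holomorphic on every $L_v\cong\PP^1$, and hence vanishes. Thus, $A_0$ divides $B$, and $B=0$ for degree reasons.
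\end{proof}

\begin{lem}\label{lem:choice}
For every sufficiently small $s>0$, there is $t\in\R^E_{>0}$ such that
\begin{equation}\label{eq:match}
s^{v}\,\gamma_{v,e}\,t_e^{2k_{v,e}+1}\exp\theta_e(t)=s^{v'}\gamma_{v',e}\qquad\text{for all }e=(v,v'),
\end{equation}
and $t\to0$ as $s\to0$.
\end{lem}

\begin{proof}
Set $\kappa_e:=2k_{v,e}+1$, which is positive by Lemma~\ref{lem:flow}. The map
$$t\mapsto\big(t_e\exp(\theta_e(t)/\kappa_e)\big)_{e\in E}$$
fixes the origin, and its differential there is diagonal and invertible. Hence it is a local diffeomorphism. It also preserves the sign of each coordinate. The point with the positive coordinates $(s^{v'-v}\gamma_{v',e}/\gamma_{v,e})^{1/\kappa_e}$ tends to the origin as $s\to0$, because $v'>v$. Take $t$ to be its preimage.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:diff}}\label{sec:proofdiff}

Let $s$ be small, and let $t$ be given by Lemma~\ref{lem:choice}. Then $C:=C_t$ is hyperbolic by Lemma~\ref{lem:hyp}. We look for holomorphic functions $f_v$ on $Y_v$ and $f_e$ on $Z_e$ such that for each $e=(v,v')$,
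\begin{equation}\label{eq:cousin}
f_e-f_v=\psi_{v,e}\ \text{ on }Y_v\cap Z_e,\qquad f_e-f_{v'}=\psi_{v',e}+\theta_e(t)\ \text{ on }Y_{v'}\cap Z_e.
\end{equation}
The cover has no triple intersections, so the right-hand sides form a \v{C}ech cocycle. The Serre pairing of its class in $H^1(C,\OO_C)$ with $\omega_j$ is, up to a constant, the left-hand side of \eqref{eq:periods}. Thus, the class is zero. Since the first \v{C}ech cohomology of any cover injects into $H^1(C,\OO_C)$, the system \eqref{eq:cousin} has a solution. Replacing each function $f$ by $(f+f^*)/2$, we may assume that the solution is real. Define
$$\xi:=s^v\exp(f_v)\,F_v(z)\,dz\ \text{ on }Y_v,\qquad \xi:=s^v\gamma_{v,e}\exp(f_e)\,u_{v,e}^{2k_{v,e}}\,du_{v,e}\ \text{ on }Z_e,\ \ e=(v,v').$$

The two formulas agree on $Y_v\cap Z_e$ by \eqref{eq:psi} and \eqref{eq:cousin}. To compare them at the other end of the neck, note that \eqref{eq:neck} and Lemma~\ref{lem:flow} give
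$$u_{v,e}^{2k_{v,e}}\,du_{v,e}=t_e^{2k_{v,e}+1}\,u_{v',e}^{2k_{v',e}}\,du_{v',e}.$$
Hence, on $Y_{v'}\cap Z_e$, the second formula becomes
$$s^v\gamma_{v,e}\,t_e^{2k_{v,e}+1}\exp\big(\theta_e(t)+f_{v'}+\psi_{v',e}\big)\,u_{v',e}^{2k_{v',e}}\,du_{v',e}=s^{v'}\exp(f_{v'})\,F_{v'}(z)\,dz,$$
where the equality follows from \eqref{eq:match} and \eqref{eq:psi}. So $\xi$ is a real meromorphic differential on $C$.

It has neither zeros nor poles on the necks. On each $Y_v$, its only pole is at $z=\infty$, and this pole is double since $F_v(\infty)=1$. Its zeros are the zeros of $Q(z)$ on $Y_N$. As $z$ is a real coordinate on $Y_N$, exactly $r$ of them are real. They lie over the distinct points $a_1,\dotsc,a_r$ and have orders $K_1,\dotsc,K_r$.

Finally, $\xi/dz\geqslant0$ on the real locus of each $Y_v$, because $f_v$ is real and $F_v\geqslant0$. The real locus of $Z_e$ consists of two arcs, each of which meets $Y_v$. On these arcs, $\xi/dz$ is real, finite, and non-zero, and hence positive. Thus, $\xi$ is a positive differential.\qed

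\subsection{Proof of Theorem~\ref{thm:main}}
The conditions are necessary by the evenness of contact orders and Lemma~\ref{lem:bound}. They are sufficient by Theorem~\ref{thm:diff} and Proposition~\ref{prop:dict}.\qed

\subsection{Proof of Theorem~\ref{thm:hardy}}
By Theorem~\ref{thm:main}, the largest contact order that occurs in bidegree $(n,m)$ is $2nm$. The assertion now follows from \eqref{eq:bps}.\qed

\appendix
\section{}

Here we apply Theorem~\ref{thm:diff} to the decay of linear hyperbolic systems. A \emph{dissipative system of size $N$} is an equation
$$u_t+Mu_x+Lu=0$$
for a function $u(t,x)$ with values in $\C^N$, where $M$ is a Hermitian matrix and $L+L^*$ is positive semidefinite. For $k\in\R$, let $\delta(k)$ be the least real part of an eigenvalue of $ikM+L$. It is the decay rate of the slowest Fourier mode of frequency $k$. Given non-negative integers $p,q$, we say that the system has \emph{exact type} $(p,q)$ if
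$$\delta(k)\asymp\frac{k^{2p}}{(1+k^2)^q}\qquad\text{on }\R.$$
This is the two-sided version of the notion of type used in \cite{UDK12,UDK17}.

\begin{thm}\label{thm:decay}
Let $N\geqslant2$. A dissipative system of size $N$ and exact type $(p,q)$ exists if and only if $0\leqslant p\leqslant q\leqslant\binom N2$. It can be chosen so that $M$ has simple spectrum and $L+L^*$ has rank one.
\end{thm}

We need a determinantal representation adapted to a positive differential. Such representations are classical, see \cite{Vin,PV}. We give a proof using trace forms, in the spirit of \cite{Han}.

\begin{lem}\label{lem:trace}
In case {\rm(II)}, let $\xi$ be a positive differential on a hyperbolic curve $C$. There exist Hermitian $N\times N$ matrices $M_0,H_0$ and a vector $b\in\C^N$ with the following property. If $z\in\R$, and $P_j=(z,w_j)$ are the points of $C$ over $z$, then $zM_0+H_0$ has eigenvalues $w_j$, and its unit eigenvectors $e_j$ satisfy $|\langle b,e_j\rangle|^2=(\xi/dz)(P_j)$. Furthermore, $M_0$ has simple spectrum, and none of its eigenvectors is orthogonal to $b$.
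\end{lem}

\begin{proof}
Write the divisor of zeros of $\xi$ as $D+\bar D$, with $D$ effective of degree $\nu=g-1+N$. By the Riemann--Roch theorem, $W:=H^0(C,\OO(D))$ has dimension at least $N$. For $f,h\in W$, the differentials $fh^*\xi$ and $wfh^*\xi$ have poles only at infinity, of orders at most two and three, respectively. Hence their traces under $z\colon C\to\PP^1$ have the form
$$\langle f,h\rangle\,dz\qquad\text{and}\qquad\big(z\,\alpha(f,h)+\beta(f,h)\big)\,dz$$
for some sesquilinear forms $\langle\cdot,\cdot\rangle,\alpha,\beta$ on $W$. Set $\lambda_j:=(\xi/dz)(P_j)$. For all but finitely many real $z$, the numbers $\lambda_j$ are positive, and
$$\langle f,h\rangle=\sum_j\lambda_jf(P_j)\overline{h(P_j)},\qquad z\,\alpha(f,h)+\beta(f,h)=\sum_jw_j\lambda_jf(P_j)\overline{h(P_j)}.$$
Thus, the three forms are Hermitian, and the first one is positive definite. The map $f\mapsto(\sqrt{\lambda_j}f(P_j))_j$ is an isometry from $W$ to $\C^N$, and is bijective since $\dim W\geqslant N$. Let $M_0,H_0$ be the operators representing $\alpha,\beta$, and let $b\in W$ be the constant function $1$. The first assertion holds for all $z$ as above, and by continuity for all real $z$.

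To obtain the last assertion, divide by $z$ and let $z\to\infty$. The limits of $w_j/z$ are distinct, since $C$ has $N$ distinct points at infinity. The limits of $\lambda_j$ are non-zero, since the poles of $\xi$ have order exactly two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Assume first that a system has exact type $(p,q)$, and let $\zeta_1,\dotsc,\zeta_N$ be the eigenvalues of $T:=ikM+L$. Since $0\leqslant\re\zeta_j\leqslant\|L\|$, we have $p\leqslant q$. The function
$$R(k):=\prod_{j,l}(\zeta_j+\bar\zeta_l)=\det(T\otimes I+I\otimes\bar T)$$
is a polynomial in $k$, and it does not vanish for real $k\ne0$. The factors with $j=l$ are bounded, one of them is equal to $2\delta(k)$, and the other factors are $O(1+|k|)$. Hence
$$R(k)=O\big(\delta(k)(1+|k|)^{N(N-1)}\big).$$
So $R$ has order at least $2p$ at the origin, and degree at most $N(N-1)+2p-2q$. It follows that $q\leqslant\binom N2$.

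Conversely, let $0\leqslant p\leqslant q\leqslant\binom N2$. Apply Theorem~\ref{thm:diff} with the orders $2p$ and $2(q-p)$, omitting those that are zero. By \S\ref{sec:proofdiff}, the corresponding real zeros lie over distinct points $a_1,a_2\in\R$. If an order is omitted, choose the corresponding point arbitrarily, keeping $a_1\ne a_2$. With the notation of Lemma~\ref{lem:trace}, set
$$M:=a_2M_0+H_0,\qquad H: =a_1M_0+H_0,\qquad L:=iH+bb^*.$$
The matrix $S(k):=kM+H$ is equal to $(k+1)(zM_0+H_0)$ with $z=\frac{ka_2+a_1}{k+1}$ if $k\ne-1$, and to $(a_1-a_2)M_0$ if $k=-1$. So its eigenvalues $\mu_j(k)$ are simple for all real $k$, and their differences have order $|k|$ as $|k|\to\infty$. Let $\lambda_j(k)$ be the squared norm of the projection of $b$ to the $j$-th eigenspace. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:weights}
\min_j\lambda_j(k)\asymp\frac{k^{2p}}{(1+k^2)^q},
\end{equation}
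and at most one $\lambda_j$ vanishes at $k=0$. It remains to show that $\delta\asymp\min_j\lambda_j$.

If $e$ is a unit eigenvector of $T=iS(k)+bb^*$ with eigenvalue $\zeta$, then $\re\zeta=|\langle e,b\rangle|^2$. If this number is zero, then $e$ is an eigenvector of $S(k)$ orthogonal to $b$. Thus, $\delta$ is continuous, and it is positive wherever all $\lambda_j$ are. So we only have to consider $|k|\to\infty$, and also $k\to0$ if $p>0$. Near $i\mu_j$, the characteristic equation of $T$ reads
\begin{equation}\label{eq:char}
(\zeta-i\mu_j)\Big(1-\sum_{l\ne j}\frac{\lambda_l}{\zeta-i\mu_l}\Big)=\lambda_j.
\end{equation}

For large $|k|$, Gershgorin's theorem gives exactly one eigenvalue $\zeta_j$ within bounded distance of each $i\mu_j$. At this eigenvalue, the second factor in \eqref{eq:char} tends to $1$, so that $\re\zeta_j\asymp\lambda_j$ for all $j$.

Now let $p>0$, and let $j$ be the index with $\lambda_j(0)=0$. At $k=0$ and $\zeta=i\mu_j(0)$, the second factor in \eqref{eq:char} has real part $1$. Hence $i\mu_j(0)$ is a simple eigenvalue of $T$, and its continuation satisfies $\re\zeta_j\asymp\lambda_j$ as $k\to0$. The other eigenvalues have positive real parts at $k=0$. Together with \eqref{eq:weights}, this completes the proof.
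\end{proof}

\begin{rem}
Separating the real and imaginary parts of $u$ replaces $\delta(k)$ by $\min\{\delta(k),\delta(-k)\}$. Therefore, all the types in Theorem~\ref{thm:decay} are realized by real symmetric systems of size $2N$. We do not claim that this size is optimal for real systems.
\end{rem}

\end{document}
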